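\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rv}[1]{\bm{#1}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sss}{\mathrm{start}}
\newcommand{\ttt}{\mathrm{end}}
\newcommand{\reco}{\leftrightsquigarrow}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\bit}{\mathsf{bit}}

\title{Optimal PSPACE-hardness of Approximating\\
$q$-CSP Reconfiguration by Majority Vote}
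\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Maxmin $q$-CSP Reconfiguration} asks for a path between two satisfying assignments of a $q$-CSP instance, changing one variable per step, whose worst assignment satisfies as many constraints as possible.
Hirahara and Ohsaka (2026) showed that approximating it within a factor of $\frac{1}{2^{q-1}}+\eps$ is $\PSPACE$-hard for all $q\geq 2$ and $\eps>0$, even with perfect completeness and on regular instances.
Their proof develops a tolerant $q$-query direct product test and analyzes it in the low-soundness regime.
We give a short proof of the same theorem without direct product testing.
The reduction is a repeated clause--variable game padded with dummy questions.
Its analysis consists of a majority vote and one second-moment calculation.
\end{abstract}

\section{Introduction}

In \textsc{$q$-CSP Reconfiguration}, the input is a system of $q$-ary constraints together with two satisfying assignments.
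The question is whether one can be turned into the other by single-variable changes without ever violating a constraint.
The problem is $\PSPACE$-complete already for 3-CNF formulas \cite{GKMP09}.
Its approximate version, \textsc{Maxmin $q$-CSP Reconfiguration} \cite{IDH11,Ohs23}, permits violations and scores a path by the smallest fraction of satisfied constraints along it.

The Probabilistically Checkable Reconfiguration Proof (PCRP) theorem \cite{HO24,GKMRW} shows that some constant-factor approximation is $\PSPACE$-hard.
For $q=2$, Ohsaka \cite{Ohs24} obtained the explicit factor $0.9942$, and Gur, Minzer, Weissenberg, and Zheng \cite{GMWZ25} lowered it to $0.9+\eps$.
Guruswami, Karthik C.~S., Manurangsi, Ren, and Wu \cite{GKMRW} proved $\NP$-hardness at $\frac12+\eps$ and gave an algorithm at $\frac12-\eps$.
Hirahara and Ohsaka \cite{HO26} then proved $\PSPACE$-hardness at $\frac{1}{2^{q-1}}+\eps$ for every $q\geq2$.
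They also placed the perfect-completeness gap problem at $\frac{1}{2^{q-1}}-\eps$ in $\NP$, so their factor is the best possible there unless $\NP=\PSPACE$.

\subsection{Our Results}

Our contribution is a new proof of the main theorem of \cite{HO26}.

\begin{theorem}[{\cite[Theorem~1.1]{HO26}}; see Theorem~\ref{thm:main}]
\label{thm:intro}
Let $q\geq 2$ and $\eps>0$.
For some constant alphabet size, the following two cases are $\PSPACE$-hard to tell apart, given a regular $q$-CSP instance and satisfying assignments $f_\sss$ and $f_\ttt$.
\begin{description}
\item[(Completeness)] Some reconfiguration sequence from $f_\sss$ to $f_\ttt$ satisfies all constraints at all times.
\item[(Soundness)] Each reconfiguration sequence from $f_\sss$ to $f_\ttt$ at some time satisfies less than a $\bigl(\frac{1}{2^{q-1}}+\eps\bigr)$-fraction of the constraints.
\end{description}
\end{theorem}

As in \cite{HO26}, the starting point is hardness for an unspecified constant gap, supplied by the PCRP theorem and the reductions of \cite{Ohs23}.
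From there, \cite{HO26} extends two analyses of direct product tests \cite{DG08,IKW12} to a tolerant $q$-query test.
It also uses the spectrum of Johnson graphs and the hitting property of expander walks, and it translates between sets, vertex tuples, and edge tuples.
The present proof needs none of these steps.
Its one auxiliary tool is Lemma~\ref{lem:dummy}, which takes a paragraph to prove.
The resulting alphabet has size $2^{O(\eps^{-2}\log^3(1/\eps))}$.
We do not revisit the $\NP$-membership result or the approximation algorithm of \cite{HO26}.

\subsection{Organization}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:related} traces its ingredients.
Section~\ref{sec:pre} gives the definitions and the one theorem that we import.
Sections~\ref{sec:dummy} and~\ref{sec:main} contain the whole proof.

\section{Proof Overview}
\label{sec:overview}

We reduce from the gap version of \textsc{3-SAT Reconfiguration}.
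The new instance consists of one \emph{clause table} and $q-1$ \emph{variable tables}, and a verifier reads one entry of each.
Shown $\ell$ random clauses, the clause table names one literal in each that it claims is true.
The verifier privately picks a random variable from each of these clauses.
Independently for each variable table, it shuffles the $\ell$ variables among $k-\ell$ random dummy variables, where $k\gg\ell$, and asks for all $k$ values.
Whenever it has picked the variable of a named literal, all the variable tables must confirm that the literal is true.

\paragraph{Completeness.}
If two satisfying assignments differ in one variable, then each clause has a literal that is true under both.
Once the clause table names these literals, the changing variable is never checked.
The variable tables can then be rewritten entry by entry, so the test needs no tolerance.

\paragraph{Soundness.}
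At each moment, give every variable the value reported by a majority of the entries that mention it.
These majority assignments lead from $f_\sss$ to $f_\ttt$.
In a \textsc{No}-instance there is therefore a moment at which a (near-)majority assignment violates a constant fraction of the clauses.
In a violated clause, \emph{any} named literal is supported by at most about half of the vote.
For large $\ell$, the verifier is very likely to check such a literal.
Each of the $q-1$ independent queries must then land in the minority, which has probability at most about $\frac{1}{2^{q-1}}$.

One point needs care.
The vote on a variable is taken over all queries that contain it, whereas the verifier's queries also share $\ell-1$ other variables.
Lemma~\ref{lem:dummy} shows that, thanks to the dummies, this extra conditioning barely moves the vote.
At no point do we need the tables to be close to an encoding of an assignment.

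\section{Related Work}
\label{sec:related}

\subsection{Gap Amplification for Reconfiguration}

The closest work is \cite{HO26}, whose verifier also queries constant-length tuples that overlap in few coordinates.
Decoding by a popularity vote is familiar from Dinur's gap amplification \cite{Din07}.
Ohsaka \cite{Ohs24} brought it to reconfiguration and interpolated between consecutive decoded assignments.
That interpolation reappears in \cite{HO26}, and we borrow it in Claim~\ref{clm:decode}.
To keep perfect completeness, \cite{Ohs24} lets a variable hold two values at once, and \cite{HO26} tolerates one disagreement.
We instead use the old device of labeling a clause by a true literal; compare the reduction from 3-SAT to 2-CSP reconfiguration in \cite{Ohs23}.

\subsection{Repeated Games with Dummy Questions}

The clause--variable game goes back to Fortnow, Rompel, and Sipser \cite{FRS94}.
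From Feige and Kilian \cite{FK00} we take the idea of hiding a few real questions among many random ones, and the principle that fixing a few random questions hardly affects the distribution of an answer.
Lemma~\ref{lem:dummy} is an instance of that principle, and is in essence a classical variance inequality for symmetric statistics \cite{Hoe48}.
What we add is the observation that, for reconfiguration, these tools and a plain majority vote already reach the optimal constant.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Notations.}
We write $[n]=\{1,\ldots,n\}$, and $\mathfrak{S}_n$ for the set of permutations of $[n]$.
Boldface letters are random variables, all of which take finitely many values.

\paragraph{Definition of \textsc{Maxmin $q$-CSP Reconfiguration}.}
A \emph{$q$-CSP instance} $G$ consists of a $q$-uniform hypergraph $(V,E)$, a finite alphabet $\Sigma$, and a constraint $\psi_e\colon\Sigma^e\to\zo$ for each $e\in E$.
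Parallel hyperedges are allowed and counted with multiplicity, as in the instances that represent the verifiers of \cite{Ohs24,HO26}.
The instance is \emph{regular} if all vertices lie in equally many hyperedges.

For $f\colon V\to\Sigma$, let $\val_G(f)$ be the fraction of constraints that $f$ satisfies.
A \emph{reconfiguration sequence} is a finite sequence of assignments in which neighbors differ in at most one vertex.
Put
\[
\opt_G(f_\sss\reco f_\ttt)=\max\ \min_{t\in[T]}\ \val_G(f^{(t)}),
\]
where the maximum is over reconfiguration sequences $(f^{(1)},\ldots,f^{(T)})$ from $f_\sss$ to $f_\ttt$.
In \textsc{Gap$_{1,s}$ $q$-CSP$_\sigma$ Reconfiguration}, the input is an instance $G$ with $|\Sigma|=\sigma$ and two satisfying assignments $f_\sss,f_\ttt$.
The task is to decide whether $\opt_G(f_\sss\reco f_\ttt)$ equals $1$ or is less than $s$.
The same notation applies to a CNF formula, with clauses as constraints.

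\paragraph{The starting point.}
The next statement is \cite[Theorem~3.1]{Ohs23}, whose hypothesis is the PCRP theorem (\cite[Theorem~6.1]{HO24} and \cite[Theorem~1]{GKMRW}).

\begin{theorem}[\cite{Ohs23,HO24,GKMRW}]
\label{thm:start}
There are constants $\delta\in(0,1)$ and $B\in\mathbb{N}$ for which the following problem is $\PSPACE$-hard.
The input is a CNF formula $\varphi$ with exactly three literals per clause and at most $B$ occurrences per variable, and two satisfying assignments $f_\sss,f_\ttt$.
The task is to decide whether $\opt_\varphi(f_\sss\reco f_\ttt)$ equals $1$ or is less than $1-\delta$.
\end{theorem}

We assume that no clause contains complementary literals and that every variable occurs somewhere.
Deleting tautological clauses and unused variables preserves both cases.
If no clause remains, we substitute a fixed \textsc{Yes}-instance.

\section{Hiding Questions among Dummies}
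\label{sec:dummy}

In the following lemma, $\rv{X}_i$ plays the role of a question and $\rv{Z}_i$ that of its answer, which may depend on all $k$ questions.
A random sequence is \emph{exchangeable} if permuting its terms does not change its distribution.

\begin{lemma}
\label{lem:dummy}
Let $k=r\ell$ for positive integers $r$ and $\ell$.
Let $(\rv{X}_1,\rv{Z}_1),\ldots,(\rv{X}_k,\rv{Z}_k)$ be exchangeable, with $\rv{X}_1,\ldots,\rv{X}_k$ independent and $\rv{Z}_i\in\zo$.
For $i\in[\ell]$, define
\begin{equation}
\label{eq:D}
\rv{D}_i=\E[\rv{Z}_i\mid \rv{X}_1,\ldots,\rv{X}_\ell]-\E[\rv{Z}_i\mid\rv{X}_i].
\end{equation}
Then $\E|\rv{D}_i|\leq 1/\sqrt r$.
\end{lemma}

\begin{proof}
By symmetry, take $i=1$.
Choose disjoint sets $J_1,\ldots,J_r\subseteq\{2,\ldots,k\}$ of size $\ell-1$ with $J_1=\{2,\ldots,\ell\}$, and let
\[
\rv{Y}_a=\E\bigl[\rv{Z}_1\bigm|\rv{X}_1,(\rv{X}_j)_{j\in J_a}\bigr]-\E[\rv{Z}_1\mid\rv{X}_1]
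\qquad(a\in[r]).
\]
By exchangeability, each $\rv{Y}_a$ has the same second moment $\mu$ as $\rv{Y}_1=\rv{D}_1$.
Given $\rv{X}_1$, the $\rv{Y}_a$ are independent with mean zero, so $\E[\rv{Y}_a\rv{Y}_{a'}]=0$ for $a\neq a'$.
Conditioning on $\rv{X}_1$ and $(\rv{X}_j)_{j\in J_a}$ gives
$\E[\rv{Z}_1\rv{Y}_a]=\E\bigl[(\rv{Y}_a+\E[\rv{Z}_1\mid\rv{X}_1])\,\rv{Y}_a\bigr]=\mu$.
Hence
\[
0\leq\E\Bigl[\Bigl(\rv{Z}_1-\sum_{a\in[r]}\rv{Y}_a\Bigr)^2\Bigr]
=\E[\rv{Z}_1^2]-2r\mu+r\mu\leq 1-r\mu,
\]
and so $\E|\rv{D}_1|\leq\sqrt\mu\leq1/\sqrt r$.
\end{proof}

\section{\texorpdfstring{$\PSPACE$-hardness of $\bigl(\frac{1}{2^{q-1}}+\eps\bigr)$-factor Approximation}{PSPACE-hardness of Approximation}}
\label{sec:main}

Here is the formal version of Theorem~\ref{thm:intro}.
Decreasing $\eps$ only strengthens the statement, so we take $\eps\leq\frac12$.

\begin{theorem}
\label{thm:main}
Let $q\geq2$ and $\eps\in(0,\frac12]$.
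For some $\sigma=2^{O(\eps^{-2}\log^3(1/\eps))}$,
\textsc{Gap$_{1,\,2^{1-q}+\eps}$ $q$-CSP$_\sigma$ Reconfiguration}
is $\PSPACE$-hard on regular instances.
\end{theorem}

\subsection{Reduction}
\label{sec:reduction}

Let $(\varphi,f_\sss,f_\ttt)$ be an instance from Theorem~\ref{thm:start}, with variable set $V$ and clauses numbered $1,\ldots,m$.
Fix the constants
\begin{equation}
\label{eq:parameters}
\ell=\Bigl\lceil\frac3\delta\ln\frac2\eps\Bigr\rceil,\qquad
r=\Bigl\lceil\Bigl(\frac{8\ell}{\eps}\Bigr)^2\Bigr\rceil,\qquad
k=r\ell.
\end{equation}
Let $L=[m]\times[3]$ be the set of \emph{occurrences}, where $(c,j)$ stands for the $j$th literal of clause $c$.
For $o\in L$, let $\var(o)\in V$ be its variable, and let $\bit(o)\in\zo$ be the value of that variable that makes $o$ true.

A \emph{proof} is a tuple of tables $F=(W,A_1,\ldots,A_{q-1})$ with
\[
W\colon L^k\to[3]^\ell
\qquad\text{and}\qquad
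A_h\colon L^k\to\zo^k .
\]
The entry $W(u)$ names one literal in the clause of each of $u_1,\ldots,u_\ell$.
The entry $A_h(y)$ proposes values for $\var(y_1),\ldots,\var(y_k)$.
All tables are indexed by the same set $L^k$ so that the resulting instance is regular.

\begin{framed}
\noindent\textbf{The $q$-query verifier $\V$, with oracle access to $F=(W,A_1,\ldots,A_{q-1})$.}
\begin{enumerate}
\item Sample $\rv{u}\in L^k$ and $\rv{j}\in[3]^\ell$ uniformly and independently.
For $i\in[\ell]$, let $\rv{c}_i$ be the clause of $\rv{u}_i$, and set $\rv{o}_i=(\rv{c}_i,\rv{j}_i)$ and $\rv{x}_i=\var(\rv{o}_i)$.
\item Independently for each $h\in[q-1]$, sample $\rv{\pi}_h\in\mathfrak{S}_k$ uniformly, and then sample $\rv{y}_h\in L^k$ uniformly subject to
$\var(\rv{y}_{h,\rv{\pi}_h(i)})=\rv{x}_i$ for all $i\in[\ell]$.
\item Read $W(\rv{u}),A_1(\rv{y}_1),\ldots,A_{q-1}(\rv{y}_{q-1})$.
Call $i\in[\ell]$ \emph{active} if $W(\rv{u})_i=\rv{j}_i$.
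\item Accept if and only if $A_h(\rv{y}_h)_{\rv{\pi}_h(i)}=\bit(\rv{o}_i)$ for all active $i$ and all $h\in[q-1]$.
\end{enumerate}
\end{framed}

Let $\val_\V(F)$ be the acceptance probability.
Define $\opt_\V$ as in Section~\ref{sec:pre}, where one step changes at most one entry of one table.

\begin{observation}
\label{obs:uniform}
For each $h$, the pair $(\rv{y}_h,\rv{\pi}_h)$ is uniform on $L^k\times\mathfrak{S}_k$.
\end{observation}

\begin{proof}
The occurrences $\rv{o}_1,\ldots,\rv{o}_\ell$ are independent and uniform on $L$.
Replacing a uniform occurrence by a uniformly chosen occurrence of the same variable keeps it uniform.
So, for any fixed value of $\rv{\pi}_h$, all $k$ coordinates of $\rv{y}_h$ are independent and uniform.
\end{proof}

\paragraph{The starting and ending proofs.}
A map $w\colon[m]\to[3]$ is a \emph{witness} for an assignment $f$ if $f$ makes $(c,w(c))$ true for every clause $c$.
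For such a pair, let $F_{f,w}$ be the proof with
\[
W(u)_i=w(\text{the clause of }u_i)
\qquad\text{and}\qquad
A_h(y)_i=f(\var(y_i)).
\]
It is always accepted, because $f$ makes $\rv{o}_i$ true for every active $i$.
Choose any witnesses $w_\sss$ for $f_\sss$ and $w_\ttt$ for $f_\ttt$, and put $F_\sss=F_{f_\sss,w_\sss}$ and $F_\ttt=F_{f_\ttt,w_\ttt}$.

\paragraph{The verifier as a regular $q$-CSP instance.}
The number of occurrences of each variable divides $B!$, so a uniform occurrence of $\rv{x}_i$ can be selected by a uniform element of $[B!]$.
(This is our only use of $B$.)
Thus $\V$ can be run on a uniform seed from the polynomial-size set
\[
R=L^k\times[3]^\ell\times\bigl(\mathfrak{S}_k\times[B!]^\ell\times L^{k-\ell}\bigr)^{q-1}.
\]
Create one vertex per table entry.
For each seed, create a hyperedge on the $q$ entries that are read, with the acceptance condition as its constraint.
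These entries are distinct, since they lie in different tables.
Each of $\rv{u},\rv{y}_1,\ldots,\rv{y}_{q-1}$ is uniform on $L^k$, so every vertex has degree $|R|/|L|^k$.

For a common alphabet take $\zo^k$.
As $2^k\geq3^\ell$, we can read the entries of $W$ through a fixed surjection $\zo^k\to[3]^\ell$ and write them through a fixed right inverse.
Both translations act entrywise and preserve values.
We thus obtain, in polynomial time, a regular $q$-CSP instance with alphabet size $2^k$ and two satisfying assignments, whose optimal value is $\opt_\V(F_\sss\reco F_\ttt)$.

\subsection{Correctness}

\begin{lemma}[Completeness]
\label{lem:complete}
If $\opt_\varphi(f_\sss\reco f_\ttt)=1$, then $\opt_\V(F_\sss\reco F_\ttt)=1$.
\end{lemma}

\begin{proof}
Each of the following moves can be made one entry at a time while the acceptance probability stays $1$.
\begin{enumerate}
\item[(i)] \emph{From $F_{f,w}$ to $F_{f,w'}$, when $w$ and $w'$ are both witnesses for $f$.}
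Only $W$ changes.
Its old and new entries alike name literals that are true under $f$, and the tables $A_h$ answer according to $f$.
\item[(ii)] \emph{From $F_{f,w}$ to $F_{f',w}$, when $w$ is a witness for both $f$ and $f'$.}
Only the tables $A_h$ change.
For an active $i$, each answer checked is $f(\rv{x}_i)$ or $f'(\rv{x}_i)$, and both equal $\bit(\rv{o}_i)$.
\end{enumerate}
Two satisfying assignments $f,f'$ that differ only at a variable $v$ have a common witness.
Otherwise, some clause would contain a literal true only under $f$ and a literal true only under $f'$.
These would be the two complementary literals of $v$, which we have excluded.

Now follow a reconfiguration sequence of satisfying assignments from $f_\sss$ to $f_\ttt$.
For each step, switch to a common witness by (i) and then change the assignment by (ii).
A last move of type (i) reaches $F_\ttt$.
\end{proof}

\begin{lemma}[Soundness]
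\label{lem:sound}
If $\opt_\varphi(f_\sss\reco f_\ttt)<1-\delta$, then $\opt_\V(F_\sss\reco F_\ttt)<\frac{1}{2^{q-1}}+\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the reduction of Section~\ref{sec:reduction} to the problem in Theorem~\ref{thm:start}.
It is correct by Lemmas~\ref{lem:complete} and~\ref{lem:sound}.
Its alphabet size is $2^k$, and $k=O(\eps^{-2}\log^3(1/\eps))$ by \eqref{eq:parameters}.
\end{proof}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:sound}}{Proof of Soundness}}

We begin by defining the vote of a proof $F$.
Run $\V$, and independently sample $\rv{h}\in[q-1]$ uniformly.
Write $(\rv{y},\rv{\pi})=(\rv{y}_{\rv{h}},\rv{\pi}_{\rv{h}})$, and set
\[
\rv{X}_i=\var(\rv{y}_{\rv{\pi}(i)}),\qquad
\rv{Z}_i=A_{\rv{h}}(\rv{y})_{\rv{\pi}(i)}\qquad(i\in[k]).
\]
Note that $\rv{X}_i=\rv{x}_i$ for $i\in[\ell]$.
By Observation~\ref{obs:uniform}, the triple $(\rv{h},\rv{y},\rv{\pi})$ is uniform on $[q-1]\times L^k\times\mathfrak{S}_k$.
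Hence the $\rv{X}_i$ are independent, and the uniform permutation makes the pairs $(\rv{X}_i,\rv{Z}_i)$ exchangeable.
So Lemma~\ref{lem:dummy} applies to them.
The \emph{vote} for the value $b\in\zo$ of the variable $v\in V$ is
\[
p_F(v,b)=\Pr[\rv{Z}_i=b\mid\rv{X}_i=v],
\]
which does not depend on $i$.

The first claim locates a moment at which the vote supports a bad assignment.

\begin{claim}
\label{clm:decode}
Suppose that $\opt_\varphi(f_\sss\reco f_\ttt)<1-\delta$.
Then every reconfiguration sequence from $F_\sss$ to $F_\ttt$ contains a proof $F$ for which some $g\colon V\to\zo$ satisfies
\begin{equation}
\label{eq:bad}
\val_\varphi(g)<1-\delta
\qquad\text{and}\qquad
p_F(v,g(v))\geq\frac12-\frac1k\quad\text{for all }v\in V.
\end{equation}
\end{claim}

\begin{proof}
Changing one entry of a proof affects $\rv{Z}_1$ with probability at most $|L|^{-k}$, whereas $\Pr[\rv{X}_1=v]\geq1/|L|$.
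One step therefore changes each vote by at most $|L|^{1-k}\leq3^{1-k}\leq1/k$.

Let the sequence be $(F^{(1)},\ldots,F^{(T)})$, and let $f^{(t)}(v)$ be a value of $v$ whose vote in $F^{(t)}$ is at least $\frac12$.
The votes in $F_\sss$ and $F_\ttt$ are unanimous, so $f^{(1)}=f_\sss$ and $f^{(T)}=f_\ttt$.
Join each $f^{(t)}$ to $f^{(t+1)}$ by flipping, one at a time, the variables on which they differ.
This gives a reconfiguration sequence from $f_\sss$ to $f_\ttt$, which must contain some $g$ with $\val_\varphi(g)<1-\delta$.
Say that $g$ lies between $f^{(t)}$ and $f^{(t+1)}$.
Then each value $g(v)$ has vote at least $\frac12$ in $F^{(t)}$ or in $F^{(t+1)}$, and hence at least $\frac12-\frac1k$ in $F=F^{(t)}$.
\end{proof}

The second claim bounds the acceptance probability at that moment.

\begin{claim}
\label{clm:accept}
If $F$ and $g$ satisfy \eqref{eq:bad}, then $\val_\V(F)<\frac{1}{2^{q-1}}+\eps$.
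\end{claim}

\begin{proof}
Let $\mathcal{E}$ be the event that $g$ violates $\rv{c}_i$ for some active $i$.
It is determined by $(\rv{u},\rv{j})$.
Let $\rv{N}$ count the indices $i\in[\ell]$ for which $g$ violates $\rv{c}_i$.
This is a binomial variable with $\ell$ trials and success probability greater than $\delta$.
Given $\rv{u}$, the indices are active independently with probability $\frac13$ each.
Therefore
\begin{equation}
\label{eq:miss}
\Pr[\neg\mathcal{E}]=\E\bigl[(2/3)^{\rv{N}}\bigr]\leq(1-\delta/3)^\ell\leq\frac\eps2 .
\end{equation}

Fix an outcome $(u,j)$ in $\mathcal{E}$.
This fixes $\rv{X}_1,\ldots,\rv{X}_\ell$ to values $x_1,\ldots,x_\ell$, and so it fixes the quantities in \eqref{eq:D} to values $D_1,\ldots,D_\ell$.
Take an active $i$ such that $g$ violates $c_i$, and let $b=\bit(o_i)$.
Every literal of $c_i$ is false under $g$, so $b\neq g(x_i)$.
By \eqref{eq:bad}, we have $p_F(x_i,b)\leq\frac12+\frac1k$.

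For $h\in[q-1]$, let $\alpha_h=\Pr[A_h(\rv{y}_h)_{\rv{\pi}_h(i)}=b\mid u,j]$, and let $\alpha$ be the average of the $\alpha_h$.
Step~2 of the verifier depends on $(u,j)$ only through $x_1,\ldots,x_\ell$, so
\[
\alpha=\Pr[\rv{Z}_i=b\mid\rv{X}_1=x_1,\ldots,\rv{X}_\ell=x_\ell]
\leq p_F(x_i,b)+|D_i|
\leq\frac12+\frac1k+|D_i| .
\]
Acceptance requires all $q-1$ answers for index $i$ to equal $b$, and these answers are independent given $(u,j)$.
Hence
\[
\Pr[\V\text{ accepts}\mid u,j]
\leq\prod_{h\in[q-1]}\alpha_h
\leq\alpha^{q-1}
\leq\frac{1}{2^{q-1}}+2\max\Bigl\{\alpha-\frac12,\,0\Bigr\}
\leq\frac{1}{2^{q-1}}+\frac2k+2\sum_{i'\in[\ell]}|D_{i'}| .
\]
The second inequality is the AM--GM inequality.
The third is clear for $\alpha\leq\frac12$.
On $[\frac12,1]$, it holds because the convex function $\alpha^{q-1}$ lies below its chord, whose slope is at most $2$.

The final bound is nonnegative and does not involve the chosen index $i$.
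Averaging over $(\rv{u},\rv{j})$ and applying \eqref{eq:miss} and Lemma~\ref{lem:dummy}, we get
\[
\val_\V(F)\leq\frac\eps2+\frac{1}{2^{q-1}}+\frac2k+\frac{2\ell}{\sqrt r}
<\frac{1}{2^{q-1}}+\eps ,
\]
since \eqref{eq:parameters} gives $2\ell/\sqrt r\leq\eps/4$ and $2/k\leq\eps^2/32<\eps/4$.
\end{proof}

By Claims~\ref{clm:decode} and~\ref{clm:accept}, every reconfiguration sequence from $F_\sss$ to $F_\ttt$ contains a proof of value less than $\frac{1}{2^{q-1}}+\eps$.
This proves Lemma~\ref{lem:sound}. \qed

\end{document}
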